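\documentclass[10pt]{amsart}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\DeclareMathOperator{\riem}{Riem}
\DeclareMathOperator{\tr}{trace}
\DeclareMathOperator{\di}{div}

\begin{document}

\title[The Simons formula for biharmonic surfaces]{A short proof of the Simons formula for biharmonic maps from surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Simons type formula of Loubeau and Oniciuc for the stress-energy tensor of a biharmonic map from a surface, in both its pointwise and integral forms. On a null vector the tensor reduces to a single term. One derivative of this term gives a Cauchy--Riemann equation, and a second gives the formula. Their Hopf theorem and their local description of biharmonic CMC surfaces follow from the same equation.
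\end{abstract}

\maketitle

\section{Introduction}

A map $\phi:(M,g)\to(N,h)$, with tension field $\tau=\tr\nabla d\phi$, is {\em biharmonic} when it is critical for the bienergy $\frac12\int_M|\tau|^2\,v_g$, that is (\cite{Jiang1}), when
$$\tau_2(\phi)=\tr\nabla^2\tau-\tr R^N(d\phi(.),\tau)d\phi(.)=0 .$$
For two-dimensional domains, Loubeau and Oniciuc~\cite{LO} expressed the rough Laplacian of the associated stress-energy tensor $S_2$ in terms of $S_2$, $|\tau|^2$ and the Gaussian curvature. This Simons type formula and its integral form (Proposition~\ref{prop} and Theorem~\ref{thm1} below) are the central result of their article. They force a compact biharmonic surface of constant mean curvature (CMC) and non-negative Gaussian curvature to be flat or pseudo-umbilical.

The original proof expands the Laplacian of $S_2$ in arbitrary dimension and then cancels terms over several pages. Two shorter routes are known, both starting from Jiang's conservation law $\di S_2=0$ (\cite{Jiang2,LMO}). Nistor~\cite[Section~5]{N} computes the Laplacian of any divergence-free symmetric tensor on a surface. Fetcu, Loubeau and Oniciuc~\cite[Section~4]{FLO}, inspired by~\cite{MSY}, prove a divergence identity in all dimensions, involving the antisymmetrized derivative of a symmetric tensor, and note that it implies the integral formula. The holomorphicity of the Hopf differential is a separate computation in~\cite{LO}; Montaldo, Oniciuc and Ratto~\cite{MOR} derived it from the conservation law, using the Christoffel symbols of isothermal coordinates (see also~\cite[Lemma~4.1]{N}).

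Our proof evaluates $S_2$ on a complex null vector before differentiating anything. Only one term survives. Its first derivative is a Cauchy--Riemann equation (Lemma~\ref{lem}), and the derivative of that equation is the trace-free part of the Simons formula, whose trace part is trivial. Thus we differentiate one scalar twice. The antisymmetrized derivative of $S_2$ never appears, and the conservation law is a by-product instead of an input. For immersions, the same lemma gives the other theorems of~\cite{LO} (Theorems~\ref{thm2} and~\ref{thm3} and Corollary~\ref{cor2}), without the Codazzi equation or connection forms. One side identity there needs a correction in higher codimension (Remark~\ref{rem3}).

The tools are classical, and only the shorter argument is claimed here. Null directions go back to Hopf~\cite{Hopf}, and~\eqref{ricci} below is the identity behind the Bochner--Kodaira formula in complex dimension one. The equation in Lemma~\ref{lem} is the complex form of the conservation law found in~\cite{MOR,N}. Our derivation of it uses the cancellation which makes $\la d\phi(\partial_z),\nabla_{\partial_z}v\ra$ holomorphic for a Jacobi field $v$ along a harmonic map (cf.~\cite{W}).

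We keep the signs of~\cite{LO}:
$$R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]},\qquad R(X,Y,U,V)=\la R(X,Y)V,U\ra ,$$
$\Delta=-\tr\nabla d$ on functions and $\Delta^R=-\tr\nabla^2$ on tensors, where $\nabla^2_{X,Y}=\nabla_X\nabla_Y-\nabla_{\nabla_XY}$. Everything is smooth, manifolds are connected and without boundary, and $K^M$ is the Gaussian curvature. Statements of~\cite{LO} are numbered as in the preprint of May 2013.

\section{The stress-energy tensor on a null vector}

\begin{definition}[\cite{Jiang2,LMO}]
The biharmonic stress-energy tensor of $\phi:(M,g)\to(N,h)$ is
$$S_2(X,Y)=\Big\{\tfrac12|\tau|^2+\la d\phi,\nabla\tau\ra\Big\}g(X,Y)-\la d\phi(X),\nabla_Y\tau\ra-\la d\phi(Y),\nabla_X\tau\ra .$$
\end{definition}

From now on $M$ is a surface, and all tensors, metrics included, are extended complex-multilinearly. Given an orthonormal basis $\{X_1,X_2\}$ of a tangent plane, put $Z=X_1-iX_2$, so that $g(Z,Z)=0$ and $g(Z,\bar Z)=2$. The definition gives at once
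\begin{equation}\label{parts}
\tr S_2=|\tau|^2,\qquad S_2(Z,Z)=-2\la d\phi(Z),\nabla_Z\tau\ra .
\end{equation}
No information is lost: a real symmetric $(0,2)$-tensor $T$ is determined by its trace and by $T(Z,Z)=T_{11}-T_{22}-2iT_{12}$.

Every bilinear map $b$ satisfies
\begin{equation}\label{trace}
b(Z,\bar Z)+b(\bar Z,Z)=2\tr b .
\end{equation}
Take $b=\nabla^2\sigma$, for a section $\sigma$ of a vector bundle with connection. Since $b(Z,\bar Z)-b(\bar Z,Z)=R(Z,\bar Z)\sigma$, we get
\begin{equation}\label{ricci}
\nabla^2_{Z,\bar Z}\sigma=\tr\nabla^2\sigma+\tfrac12R(Z,\bar Z)\sigma ,
\end{equation}
and likewise with $Z$ and $\bar Z$ exchanged. To differentiate at a point $p$, we extend $\{X_1,X_2\}$ to an orthonormal frame with $\nabla X_i=0$ at $p$.

\begin{lemma}\label{lem}
If $\phi:(M^2,g)\to(N,h)$ is biharmonic, then
\begin{equation}\label{CR}
(\nabla_{\bar Z}S_2)(Z,Z)=-Z(|\tau|^2)
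\end{equation}
at every point and for every orthonormal basis. In particular, $\di S_2=0$.
\end{lemma}

\begin{proof}
Put $u=d\phi(Z)$. By~\eqref{trace}, $\nabla d\phi(\bar Z,Z)=\tau$, so differentiating~\eqref{parts} gives
$$(\nabla_{\bar Z}S_2)(Z,Z)=-2\la\tau,\nabla_Z\tau\ra-2\la u,\nabla^2_{\bar Z,Z}\tau\ra .$$
Use~\eqref{ricci}, the biharmonic equation with its curvature trace written as in~\eqref{trace}, and then the first Bianchi identity:
$$2\nabla^2_{\bar Z,Z}\tau=R^N(\bar u,\tau)u+R^N(u,\tau)\bar u+R^N(\bar u,u)\tau=2R^N(\bar u,\tau)u .$$
As $\la u,R^N(\bar u,\tau)u\ra=0$, this proves~\eqref{CR}. Finally, by~\eqref{trace},
$$2(\di S_2)(Z)=(\nabla_{\bar Z}S_2)(Z,Z)+(\nabla_ZS_2)(\bar Z,Z)=-Z(|\tau|^2)+Z(\tr S_2)=0 ,$$
and a real one-form which vanishes on $Z$ is zero.
\end{proof}

One more derivative gives the Simons formula~\cite[Proposition~2]{LO}.

\begin{proposition}\label{prop}
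If $\phi:(M^2,g)\to(N,h)$ is biharmonic, then
\begin{equation}\label{simons}
\Delta^RS_2=-2K^MS_2+\nabla d(|\tau|^2)+\big\{K^M|\tau|^2+\Delta|\tau|^2\big\}g .
\end{equation}
\end{proposition}

\begin{proof}
Both sides are symmetric with trace $\Delta|\tau|^2$, so it suffices to compare them on $(Z,Z)$. We have
$$R^M(Z,\bar Z)Z=K^M\big(g(\bar Z,Z)Z-g(Z,Z)\bar Z\big)=2K^MZ ,$$
hence $(R(Z,\bar Z)S_2)(Z,Z)=-4K^MS_2(Z,Z)$. Differentiate~\eqref{CR} along $Z$ and apply~\eqref{ricci}:
$$\nabla d(|\tau|^2)(Z,Z)=-(\nabla^2_{Z,\bar Z}S_2)(Z,Z)=(\Delta^RS_2)(Z,Z)+2K^MS_2(Z,Z) .$$
Since $g(Z,Z)=0$, this is the required equality.
\end{proof}

The integral formula~\cite[Theorem~1]{LO} now follows by integration by parts, as in~\cite{LO}. The surface need not be orientable.

\begin{theorem}\label{thm1}
If $\phi:(M^2,g)\to(N,h)$ is biharmonic and $M$ is compact, then
$$\int_M|\nabla S_2|^2\,v_g+2\int_MK^M\Big(|S_2|^2-\frac{|\tau|^4}{2}\Big)\,v_g=\int_M|d(|\tau|^2)|^2\,v_g .$$
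\end{theorem}

\begin{proof}
Take the inner product of~\eqref{simons} with $S_2$ and integrate. The left-hand side gives $\int_M|\nabla S_2|^2\,v_g$. The Hessian contributes nothing, because $\di S_2=0$. As $\la g,S_2\ra=|\tau|^2$, the remaining terms give
$$\int_MK^M\big(|\tau|^4-2|S_2|^2\big)\,v_g+\int_M|\tau|^2\Delta|\tau|^2\,v_g ,$$
and the last integral equals $\int_M|d(|\tau|^2)|^2\,v_g$.
\end{proof}

\begin{remark}
For an arbitrary map, the proof of Lemma~\ref{lem} gives $\nabla^2_{\bar Z,Z}\tau=\tau_2(\phi)+R^N(\bar u,\tau)u$. So only $\la\tau_2(\phi),d\phi\ra=0$ is needed, and the argument also covers the biconservative surfaces of~\cite{MOR,N}.
\end{remark}

\begin{remark}
The route of~\cite{FLO}, which leads to Theorem~\ref{thm1} without~\eqref{simons}, can be shortened too, by means of $2\times2$ determinants. Orient $M$, passing to a double cover if necessary, let $JX_1=X_2$, $JX_2=-X_1$ in a positive basis, and view $S_2$ as an endomorphism. Up to sign, the Hodge dual of the one-form of~\cite{FLO} is $\alpha=\la JS_2,\nabla_{.}S_2\ra$. With $P_i=\nabla_{X_i}S_2$ and $R^M(X_1,X_2)=-K^MJ$,
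$$d\alpha(X_1,X_2)=2\la JP_1,P_2\ra-K^M\la JS_2,JS_2-S_2J\ra .$$
Now $\la JA,C\ra=\sum_k\det(AX_k,CX_k)$. Hence $\la JS_2,S_2J\ra=2\det S_2$, while the conservation law $P_1X_1=-P_2X_2$ gives $\la JP_1,P_2\ra=\det P_1+\det P_2$. Since $2\det A=(\tr A)^2-|A|^2$ for symmetric $A$,
$$d\alpha=\Big\{|d(|\tau|^2)|^2-|\nabla S_2|^2-K^M\big(2|S_2|^2-|\tau|^4\big)\Big\}v_g ,$$
and Stokes' theorem applies.
\end{remark}

We recall how rigidity is deduced in~\cite{LO}.

\begin{corollary}\label{cor1}
Let $\phi$ be a biharmonic map from a compact surface with $K^M\geq0$, and suppose $|\tau|$ is constant. Then $\nabla S_2=0$, and $M$ is flat or $S_2=\frac12|\tau|^2g$.
\end{corollary}

\begin{proof}
We have $|S_2|^2-\frac12|\tau|^4=|S_2-\frac12|\tau|^2g|^2$, so both integrands on the left in Theorem~\ref{thm1} are non-negative, and they must vanish. Then $S_2-\frac12|\tau|^2g$ is parallel. Either it is zero, or it vanishes nowhere and $K^M=0$.
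\end{proof}

\section{Surfaces with constant mean curvature}

Let $\phi$ now be a Riemannian immersion, with second fundamental form $B$, mean curvature vector field $H=\tau/2$ and shape operator $A_H$. A point is {\em pseudo-umbilical} if $A_H$ is a multiple of the identity there. From $\la d\phi(X),\nabla_YH\ra=-\la A_HX,Y\ra$ we get
$$S_2=-2|H|^2g+4\la A_H(.),.\ra ,$$
so the conclusion of Corollary~\ref{cor1} says that $\nabla A_H=0$ and that $M$ is flat or pseudo-umbilical.

In a local complex coordinate $z=x+iy$, write $g=e^{2\rho}(dx^2+dy^2)$ and
$$Q=\la B(\partial_z,\partial_z),H\ra=\tfrac14S_2(\partial_z,\partial_z) .$$
The zeros of $Q$ are the pseudo-umbilical points. In this notation, Lemma~\ref{lem} becomes~\cite[Theorem~3]{LO}.

\begin{theorem}\label{thm2}
For a biharmonic Riemannian immersion of a surface,
$$\partial_{\bar z}Q=-\tfrac14e^{2\rho}\,\partial_z|H|^2 .$$
In particular, $Q$ is holomorphic if and only if $|H|$ is constant.
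\end{theorem}

\begin{proof}
Differentiating $g(\partial_z,\partial_z)=g(\partial_{\bar z},\partial_{\bar z})=0$ shows that $\nabla_{\partial_{\bar z}}\partial_z=\nabla_{\partial_z}\partial_{\bar z}$ is orthogonal to $\partial_z$ and $\partial_{\bar z}$, hence zero. Thus $4\partial_{\bar z}Q=(\nabla_{\partial_{\bar z}}S_2)(\partial_z,\partial_z)$, and the formula is~\eqref{CR} for $Z=2e^{-\rho}\partial_z$.
\end{proof}

\begin{corollary}\label{cor2}
A biharmonic CMC surface is pseudo-umbilical, or its pseudo-umbilical points are isolated. If it is a topological sphere, it is pseudo-umbilical.
\end{corollary}

\begin{proof}
After passing to a double cover if necessary, $Q\,dz^2$ is a holomorphic quadratic differential. Such a differential is zero or has isolated zeros, and on a compact Riemann surface of genus zero it is zero (\cite{Hopf}).
\end{proof}

The local description~\cite[Theorem~2]{LO} comes from the classical normalization of a holomorphic quadratic differential away from its zeros.

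\begin{theorem}\label{thm3}
Let $\phi:(M^2,g)\to(N^n,h)$ be a biharmonic CMC Riemannian immersion. Let $\lambda_1\geq\lambda_2$ be the eigenvalues of $A_H$, and put
$$\mu=\lambda_1-\lambda_2,\qquad r=\sum_{i=1}^2R^N(X_i,H,X_i,H),\qquad D=r-|\nabla^\perp H|^2-2|H|^4 .$$
Near any point where $\mu>0$, there are coordinates $(x,y)$ in which
$$g=\frac1\mu(dx^2+dy^2),\qquad\la A_H(.),.\ra=\frac1\mu(\lambda_1dx^2+\lambda_2dy^2) .$$
On their domain,
$$D>0,\qquad\lambda_{1,2}=|H|^2\pm\sqrt{D/2},\qquad\Delta\ln D=-4K^M .$$
Moreover, if $B'$ is the component of $B$ orthogonal to $H$, the sectional curvature of $N$ along $M$ is
\begin{equation}\label{gauss}
\riem^N(X_1,X_2)=K^M-2|H|^2+\frac{r}{2|H|^2}+\frac12\Big(|B'|^2-\frac{|\nabla^\perp H|^2}{|H|^2}\Big) ,
\end{equation}
and the last term vanishes when $n=3$.
\end{theorem}

\begin{proof}
Near the given point, $Q$ is holomorphic and non-zero; in particular $H\neq0$. Take a primitive of $2\sqrt Q\,dz$ as the new coordinate, still called $z$. Then $Q=\frac14$, that is,
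$$\la A_H\partial_x,\partial_x\ra-\la A_H\partial_y,\partial_y\ra=1,\qquad\la A_H\partial_x,\partial_y\ra=0 .$$
So $\partial_x$ and $\partial_y$ are eigenvectors for $\lambda_1$ and $\lambda_2$, and $e^{2\rho}\mu=1$. This gives the expressions of $g$ and $A_H$, and the usual formula $K^M=\Delta\rho$ becomes $\Delta\ln\mu=-2K^M$.

Since $|H|$ is constant, the inner product of the biharmonic equation with $H$ gives
$$r=|\nabla H|^2=|A_H|^2+|\nabla^\perp H|^2 .$$
As $\lambda_1+\lambda_2=2|H|^2$, we obtain $D=|A_H|^2-2|H|^4=\mu^2/2$, and the three assertions involving $D$ follow.

Finally, \eqref{gauss} is the Gauss equation $\riem^N(X_1,X_2)=K^M-2|H|^2+\frac12|B|^2$, with $|B|^2=|A_H|^2/|H|^2+|B'|^2$. In codimension one, $B'=0$ and $\nabla^\perp H=0$.
\end{proof}

\begin{remark}\label{rem3}
The preprint of~\cite{LO} states~\eqref{gauss} without its last term, for every $n$. That term is needed when $n>3$. For $j=1,2$, take a circle of geodesic curvature $k_j$ in a two-sphere of curvature $k_j^2$, with $k_1>k_2>0$. Each circle is biharmonic, so their product is a biharmonic torus in the product of the spheres. It has $\lambda_j=k_j^2/2$ and $\nabla^\perp H=0$, but $B'\neq0$, because the values of $B$ span the normal plane.
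\end{remark}

\end{document}
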